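\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,bm}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\begin{document}

\title{All Odd-$m$ Modes of the Waveform From Inspiralling Compact Binaries
in Circular Orbit to Fourth Post-Newtonian Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For non-spinning binaries in circular orbit, the $(\ell,m)=(2,2)$ mode of the
gravitational waveform is known to fourth post-Newtonian (4PN) order, while the
other oscillatory modes have been completed to 3.5PN order. It is shown here
that the terms of relative order 1.5PN, 2.5PN and 3.5PN in any mode with
$m\ne0$ follow, for any mass ratio, from one finite formula whose input is the
conservative multipole moments through 2PN order. The formula completes
\emph{every odd-$m$ mode to 4PN order}. In particular, the $(2,1)$, $(3,3)$ and
$(3,1)$ modes are obtained to 3.5PN order beyond their leading terms, including
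the recoil of the center of mass. The new terms are listed for all fifteen modes
that receive them.
\end{abstract}
\maketitle

\section{Introduction}

Analytical waveform models are assembled from spin-weighted spherical harmonic
modes and are compared with numerical simulations mode by mode. For unequal
masses the modes with odd $m$ are essential. A recent effective-one-body model,
for example, contains the $(2,1)$, $(3,3)$, $(4,3)$ and $(5,5)$ modes~\cite{Foo}.

Kidder~\cite{Kidder} observed that each mode can be taken directly from one
radiative moment. He obtained the $(2,2)$ mode to 3PN order, together with
formulas for arbitrary $\ell$ at relative 1PN order ($\ell+m$ even) and leading
order ($\ell+m$ odd). The latter were raised to 1PN order in~\cite{DIN}. The
waveform was then completed to 3PN order~\cite{BFIS} and to 3.5PN
order~\cite{FMBI,FBI,HFB,Henry}, and the $(2,2)$ mode has reached 4PN
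order~\cite{BFHLT}. For the other oscillatory modes at arbitrary mass ratio, the
highest order appears to remain that of Henry~\cite{Henry}. Higher orders are
known for a test mass~\cite{FI}.

In an odd-$m$ mode, the 4PN term lies a half-integer number of orders beyond the
leading term (Table~\ref{tab:order}). Terms of this kind are linear in the
half-retarded minus half-advanced field of the binary. As will be shown, this
allows them to be computed for all $\ell$ at once.

Related parts of the calculation exist in the literature. Quadratic multipole
interactions of low rank are given in~\cite{FBI,Brunello}, and those involving
the mass~\cite{LRR} or the angular momentum~\cite{AMFS} are known for all $\ell$.
The use of on-shell cuts and scattering phases for such terms is taken
from~\cite{AMFS,Ivanov}. The geometrical tools are Newman's good-cut
equation~\cite{Newman} and Pleba\'nski's potential~\cite{Plebanski}.

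Notation is fixed in Sec.~\ref{sec:modes}, and the published results that are
needed are stated in Sec.~\ref{sec:known}. The general formula and the explicit
modes are given in Sec.~\ref{sec:results}, and conclusions in
Sec.~\ref{sec:concl}. The derivations for arbitrary $\ell$, which use the usual
formal matching of post-Newtonian and multipolar expansions, are in the
appendices.

\begin{table}[h]
\caption{\label{tab:order}Post-Newtonian orders of the odd-$m$ modes. The modes
with $\ell=8,9$ start at 3.5PN order and have no 4PN term.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$\ell$ & Leading order & Relative order in~\cite{Henry} & Relative order here\\
2, 3 & 0.5 & 3 & 3.5\\
4, 5 & 1.5 & 2 & 2.5\\
6, 7 & 2.5 & 1 & 1.5
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Gravitational Waveform and Modes}\label{sec:modes}

\subsection{Notation}

Units are such that $G=c=1$ and the masses obey $X_1+X_2=1$. Let $\nu=X_1X_2$,
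$\delta=X_1-X_2$ and $\sigma_k=X_2^{k-1}+(-1)^kX_1^{k-1}$. Thus $\sigma_2=1$,
$\sigma_3=-\delta$, $\sigma_4=1-3\nu$ and $\sigma_5=-\delta(1-2\nu)$. The
separation is $r\bm n$, the orbital phase is $\phi$, and
$\bm\lambda=\partial_\phi\bm n$, $\omega=\dot\phi$, $x=\omega^{2/3}$. The parity
$e$ is 0 for even $\ell+m$ and 1 for odd $\ell+m$. Falling factorials are written
$\ff pi=p(p-1)\cdots(p-i+1)$, and $d$ denotes a time derivative.

The symmetric trace-free (STF) mass and current moments of the source, and the
radiative moments, are combined into
\begin{equation}
k_L=\frac1{\ell!}\Big(M_L+\frac{2i\ell}{\ell+1}S_L\Big),\qquad
W_L=\frac1{\ell!}\Big(U_L+\frac{2i\ell}{\ell+1}V_L\Big).
\end{equation}
With $\bar{\bm m}=(\bm e_\Theta-i\bm e_\Phi)/\sqrt2$, the waveform in the
direction $\bm N$ is
$R(h_+-ih_\times)=4\sum_\ell W_{ijL-2}\bar m_i\bar m_jN_{L-2}$.

\subsection{Modes}

Contract an STF tensor with the null vector $\bm\zeta=(z^2+1,-i(z^2-1),2iz)$. Its
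$m$th component is then the coefficient of $z^{\ell+m}$. Since
$\bm n\cdot\bm\zeta=z^2e^{-i\phi}+e^{i\phi}$, the conservative moments of a
circular orbit take the form
\begin{equation}\label{eq:k}
k_L\zeta^L=\nu\sum_m a_{\ell m}s_{\ell m}(x)\,x^{e/2-\ell}e^{-im\phi}z^{\ell+m},
\qquad
a_{\ell m}=\frac{[-4/(\ell+1)]^e}{(\frac{\ell+m-e}2)!\,(\frac{\ell-m-e}2)!},
\end{equation}
where $s_{\ell m}=s_{\ell,-m}=\sigma_{\ell+e}+O(x)$ is real. For $m>0$ the modes,
in the conventions of~\cite{Kidder}, are written
\begin{equation}\label{eq:h}
h^{\ell m}=\frac{(-1)^ei^mm^\ell a_{\ell m}}{2^{\ell-2}(2\ell+1)!!}
\sqrt{\frac{\pi(2\ell+1)(\ell+1)(\ell+2)(\ell+m)!(\ell-m)!}{\ell(\ell-1)}}\;
\frac\nu R\,x^{(\ell+e)/2}e^{-im\psi}H^{\ell m},
\end{equation}
and $h^{\ell,-m}=(-1)^\ell h^{\ell m*}$. Here $\psi$ is the standard
harmonic-coordinate phase into which the tail logarithms have been
absorbed~\cite{Kidder,Henry}. The terms of order $x^0$, $x$ and $x^2$ in
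$H^{\ell m}$ are those of $s_{\ell m}$.

\section{Summary of Current Post-Newtonian Results}\label{sec:known}

The amplitudes $s_{\ell m}$ are known at 1PN order for all
$\ell$~\cite{Kidder,DIN}, and at 2PN order for the low
multipoles~\cite{Kidder,Henry}. The following will be used repeatedly:
\begin{align}
s_{22}&=1-\tfrac{107-55\nu}{42}x,& s_{20}&=1-\tfrac{9+11\nu}{6}x,&
s_{21}&=\sigma_3\big(1-\tfrac{17-20\nu}{28}x\big),\nonumber\\
s_{33}&=\sigma_3\big(1-(4-2\nu)x\big),&
s_{31}&=\sigma_3\big(1-\tfrac{8+2\nu}{3}x\big),&
s_{10}&=1+\tfrac{9+\nu}{6}x.\label{eq:s}
\end{align}
The tail adds $x^{3/2}\tau_{\ell m}Ms_{\ell m}$ to $H^{\ell m}$~\cite{Kidder,LRR},
where $M=1-\frac12\nu x+\frac1{24}\nu(9+\nu)x^2$ and
\begin{gather}
\tau_{\ell m}=m\Big[\pi+2i\ln\frac m2+i\Big(\frac{11}6-2\kappa_\ell^e\Big)\Big],\\
\kappa^0_\ell=\frac{2\ell^2+5\ell+4}{\ell(\ell+1)(\ell+2)}+\sum_{k=1}^{\ell-2}\frac1k,
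\qquad
\kappa^1_\ell=\frac{\ell-1}{\ell(\ell+1)}+\sum_{k=1}^{\ell-1}\frac1k .\nonumber
\end{gather}

Near the binary, the half-retarded minus half-advanced field (the
\emph{radiative field}) is a smooth vacuum wave. In a freely falling frame its
electric and magnetic tidal moments are~\cite{B97}
\begin{equation}\label{eq:tidal}
G_{ij}=-\tfrac25M_{ij}^{(5)},\qquad G_{ijk}=\tfrac2{63}M_{ijk}^{(7)},\qquad
H_{ij}=-\tfrac{16}{15}S_{ij}^{(5)},
\end{equation}
through 3.5PN order. They drive the inspiral at the rate~\cite{LRR}
\begin{equation}
\xi\equiv\frac{\dot\omega}{\omega^2}=\frac{96}5\nu x^{5/2}
\Big[1-\Big(\frac{743}{336}+\frac{11}4\nu\Big)x\Big].
\end{equation}
Finally, the half-integer part of the dominant mode is~\cite{FMBI}
\begin{equation}\label{eq:22}
2\pi x^{3/2}Ms_{22}-24i\nu x^{5/2}
+i\nu\Big(\frac{14333}{162}-\frac{4066}{945}\nu\Big)x^{7/2}.
\end{equation}

\section{Results}\label{sec:results}

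Cubic multipole interactions carry even powers of $1/c$, and quartic ones start
at 4.5PN order~\cite{LRR}. Through 3.5PN order, the half-integer terms therefore
come from the quadratic interactions in the wave zone and from the first-order
response of the binary to the field~(\ref{eq:tidal}). The result is
\begin{equation}\label{eq:main}
H^{\ell m}=s_{\ell m}\big(1+x^{3/2}\tau_{\ell m}M\big)
+i\big(Q^{\rm w}_{\ell m}+Q^{\rm n}_{\ell m}\big)+(\text{3PN term})+O(x^4),
\end{equation}
with $Q^{\rm w}$ and $Q^{\rm n}$ given by Eqs.~(\ref{eq:Qw}) and~(\ref{eq:Qn}).
The 3PN term is not computed here. For the odd-$m$ modes it is needed only for
$\ell=2,3$, where it is known~\cite{FBI,HFB}.

\subsection{Evaluation of the wave-zone terms}

Moments of ranks $\ell_1$ and $\ell_2$ couple to the rank $\ell=\ell_1+\ell_2-j$,
where $0\le j\le2\min(\ell_1,\ell_2)$. Let $(k_1,k_2)_j$ be their STF product
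with $\lfloor j/2\rfloor$ contractions, each weighted by $-2$. For odd $j$, one
further pair of indices is combined with $-i\epsilon_{abc}$, so that
$(\bm a,\bm b)_1=-i\,\bm a\times\bm b$. Define
\begin{gather}
t_j(p,q)=\sum_{i=0}^j(-1)^i\binom ji\ff pi\,\ff q{j-i}\,
\ff{(2\ell_1-i)}{j-i}\,\ff{(2\ell_2-j+i)}{i},\qquad
c_j(p,q)=\frac{(2\ell+1)!\,t_j(p,q)}{j!\,(2\ell+j+1)!},\label{eq:c}\\
\Phi_j^{\alpha,\beta}(d_1,d_2)=\alpha!\,\beta!\sum_{p+q=\alpha+\beta+2}
\frac{|p-\alpha-1|}{p!\,q!}\,c_j(p,q)\,d_1^pd_2^q .\label{eq:Phi}
\end{gather}
It is shown in Appendices~\ref{app:A} and~\ref{app:B} that, for
$\ell_1,\ell_2\ge2$ and $j\le5$, the quadratic part of $W_L$ is
\begin{equation}\label{eq:W}
-\sum_{\ell_1,\ell_2}\Big[\tfrac12d^3\,\Phi_j^{\ell_1-2,\ell_2-2}\,(k_1,k_2)_j
+(-1)^jd^{-1}\,\Phi_j^{\ell_1+2,\ell_2-2}\,(k_1,\bar k_2)_j\Big].
\end{equation}
Here $d_i$ acts on the $i$th factor and $d=d_1+d_2$.

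The couplings of the angular momentum ($\ell_2=1$) are given in Eq.~(8)
of~\cite{AMFS}. In the present normalization they are
$-f_j\,d^{\ell+j+1}(k_1,k_2)_j$, with
\begin{equation}
f_0=\frac{4/(\ell_1-1)+b}{\ell_1+3},\quad f_1=\frac{b-2}{\ell_1+1},\quad
f_2=\frac{(\ell_1+2)b-4}{2\ell_1(2\ell_1+1)},\quad
b=\pm\frac{24(\ell_1-2)!}{(\ell_1+2)!}.
\end{equation}
The upper sign applies to mass moments and the lower sign to current moments.
These values also follow from Eq.~(\ref{eq:W}) if only $q=0$ is kept and
$\beta!\,|p-\alpha-1|$ is read as $(\beta+1)!$. That convention is adopted below.

For a circular orbit, $d_i\to-im_i\omega$ and $\bar k$ has components $(-1)^e$
times those of $k$. The product acts on components by
\[
(z^{\ell_1+m_1},z^{\ell_2+m_2})_j=i^jT_jz^{\ell+m},\qquad
T_j=\frac{t_j(\ell_1+m_1,\ell_2+m_2)}{\ff{(2\ell_1)}j\,\ff{(2\ell_2)}j}.
\]
Substituting Eq.~(\ref{eq:k}) and dividing by the linear term gives
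\begin{align}
Q^{\rm w}_{\ell m}&=\frac{\nu}{2m^\ell a_{\ell m}}\sum
x^{(j+3+e_1+e_2-e)/2}\,F_jT_j\,a_{\ell_1m_1}a_{\ell_2m_2}
s_{\ell_1m_1}s_{\ell_2m_2},\label{eq:Qw}\\
F_j&=m^3\Phi_j^{\ell_1-2,\ell_2-2}+\frac{(-1)^j}m
\Big[(-1)^{e_2}\Phi_j^{\ell_1+2,\ell_2-2}+(-1)^{e_1}\Phi_j^{\ell_1-2,\ell_2+2}\Big].
\nonumber
\end{align}
Each $\Phi_j$ is evaluated at $(m_1,m_2)$. The sum runs over ordered pairs with
$m_1+m_2=m$ and is truncated at $x^{7/2}$, so it is finite and has $j\le5$. The
only moment of rank 1 is $(\ell_i,m_i)=(1,0)$, and the mass monopole is excluded.

\subsection{Evaluation of the near-zone terms}

The response of the binary is computed in Appendix~\ref{app:C}. It gives
\begin{equation}\label{eq:Qn}
Q^{\rm n}_{\ell m}=-\frac{\ell\xi}{6m}\Big[(\ell+3-2e)s_{\ell m}
-4x\frac{ds_{\ell m}}{dx}\Big]
+m\xi x\,\gamma^e_\ell\,\sigma_{\ell+e+2}-m\Delta\,\sigma_{\ell+e-1}
-m\theta\,s_{\ell m},
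\end{equation}
where
\begin{gather}
\gamma^0_\ell=\frac{4\ell^2+9\ell-3}{6(\ell+1)(2\ell+3)},\qquad
\gamma^1_\ell=\frac{4\ell^2+11\ell-2}{6(\ell+2)(2\ell+3)}
-\frac{7(\ell+1)}{9(2\ell+3)(2\ell+5)},\label{eq:gamma}\\
\Delta=\frac{1234}{105}\nu^2\sigma_3x^{7/2}.\label{eq:Delta}
\end{gather}
The first term comes from differentiating a moment whose frequency drifts. The
second is the time-odd part of the 1PN moment. The third is due to the recoil,
which displaces both bodies by $\Delta\,r\bm\lambda$.

\subsection{Fixing the phase}

The last term in Eq.~(\ref{eq:Qn}) converts the orbital phase of the freely
falling frame to the harmonic-coordinate phase. Their difference $\theta(x)$ is
common to all modes and cancels in $\arg h^{\ell m}-\frac m2\arg h^{22}$, so it
can be fixed by one mode. Without this term, Eqs.~(\ref{eq:Qw})
and~(\ref{eq:Qn}) give
\[
Q^{\rm w}_{22}+Q^{\rm n}_{22}=-16\nu x^{5/2}
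+\nu\Big(\frac{298399}{5670}-\frac{2482}{945}\nu\Big)x^{7/2}.
\]
Comparison with Eq.~(\ref{eq:22}) yields
\begin{equation}\label{eq:theta}
\theta=\nu x^{5/2}\Big[4-\Big(\frac{116}{15}+\frac{22}5\nu\Big)x\Big].
\end{equation}
The general formula has no other adjustable quantity.

\subsection{Spin-weighted spherical harmonic components}

For odd $m$, write $H^{\ell m}=-\delta\,\hat H^{\ell m}$. The 4PN term to be
added to the published expression~\cite{Henry} for $\hat H^{\ell m}$, in the
normalization of Eq.~(\ref{eq:h}), is
\begin{equation}
x^{n}\big(\tau_{\ell m}\,p_{\ell m}+i\nu\,q_{\ell m}\big).
\end{equation}
For $\ell=2,3$ the order is $n=7/2$, and
\begin{align}
p_{21}&=-\tfrac{43}{126}-\tfrac{121}{36}\nu+\tfrac{13}{84}\nu^2,&
q_{21}&=-\tfrac{317}{84}+\tfrac{31693}{1680}\nu,\\
p_{33}&=\tfrac{123}{110}-\tfrac{11569}{1320}\nu+\tfrac{761}{440}\nu^2,&
q_{33}&=\tfrac{583125979}{3742200}-\tfrac{39743453}{801900}\nu,\\
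p_{31}&=\tfrac{607}{198}+\tfrac{265}{792}\nu-\tfrac{691}{792}\nu^2,&
q_{31}&=-\tfrac{2786153}{27720}+\tfrac{21589}{220}\nu.
\end{align}
For $\ell=4,5$ the order is $n=5/2$, and
\begin{align}
p_{43}&=-\tfrac{39}{11}+\tfrac{1201}{132}\nu-\tfrac{98}{33}\nu^2,&
q_{43}&=-\tfrac{573211}{11880}+\tfrac{767597}{10692}\nu,\\
p_{41}&=-\tfrac{101}{33}+\tfrac{315}{44}\nu-\tfrac{50}{33}\nu^2,&
q_{41}&=-\tfrac{391393}{1320}+\tfrac{161929}{1980}\nu,\\
p_{55}&=-\tfrac{263}{39}+\tfrac{1337}{78}\nu-\tfrac{217}{39}\nu^2,&
q_{55}&=-\tfrac{177462031}{1706250}+\tfrac{162317}{1250}\nu,\\
p_{53}&=-\tfrac{69}{13}+\tfrac{889}{78}\nu-\tfrac{49}{39}\nu^2,&
q_{53}&=-\tfrac{51943883}{663390}+\tfrac{4828285}{56862}\nu,\\
p_{51}&=-\tfrac{179}{39}+\tfrac{665}{78}\nu+\tfrac{35}{39}\nu^2,&
q_{51}&=-\tfrac{2915467}{2730}+\tfrac{723607}{390}\nu.
\end{align}
For $\ell=6,7$ the order is $n=3/2$, with $p_{\ell m}=1-4\nu+3\nu^2$ and
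\begin{align}
q_{65}&=\tfrac{393119}{43750}(1-2\nu)+\tfrac{189863}{43750}(1-3\nu),\\
q_{63}&=\tfrac{844129}{51030}(1-2\nu)+\tfrac{148633}{51030}(1-3\nu),\\
q_{61}&=\tfrac{50787}{70}(1-2\nu)-\tfrac{71061}{70}(1-3\nu),\\
q_{77}&=\tfrac{155379263}{16470860}(1-2\nu)+\tfrac{141241231}{29647548}(1-3\nu),\\
q_{75}&=\tfrac{19880069}{2187500}(1-2\nu)+\tfrac{17753909}{3937500}(1-3\nu),\\
q_{73}&=\tfrac{17309323}{918540}(1-2\nu)+\tfrac{1935817}{551124}(1-3\nu),\\
q_{71}&=\tfrac{266361}{140}(1-2\nu)-\tfrac{1346519}{252}(1-3\nu).
\end{align}
The constant $\frac{11}6-2\kappa^e_\ell$ in $\tau_{\ell m}$ equals $-\frac12$,
$-\frac75$, $-\frac{32}{15}$, $-\frac{181}{70}$, $-\frac{104}{35}$ and
$-\frac{4129}{1260}$ for $\ell=2,\dots,7$. Table~\ref{tab:C} lists the
intermediate sums for $\ell\le5$. Together with Eqs.~(\ref{eq:s})
and~(\ref{eq:Qn}), they give each $q_{\ell m}$.

\begin{table}[h]
\caption{\label{tab:C}Coefficients in $Q^{\rm w}_{\ell m}/\nu$. The first eight
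rows multiply $x^{n-1}$ and the indicated product, taken to 1PN order. The last
two rows multiply $x^n$.}
\begin{ruledtabular}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{ccccccccc}
&$(2,1)$&$(3,3)$&$(3,1)$&$(4,3)$&$(4,1)$&$(5,5)$&$(5,3)$&$(5,1)$\\
$s_{22}s_{33}$&$\frac{4629}{448}$&0&$\frac{1543}{24}$&0&$\frac{1259}{24}$&$\frac{175213}{21875}$&0&$\frac{1709}{14}$\\
$s_{22}s_{31}$&$\frac{3357}{2240}$&$\frac{10639}{9720}$&$\frac{37}{12}$&$-\frac{47}{360}$&$-\frac{33}{20}$&0&$\frac{124457}{25515}$&$-\frac{233}{70}$\\
$s_{20}s_{33}$&0&$\frac98$&0&$-\frac38$&0&0&$\frac{18}7$&0\\
$s_{20}s_{31}$&$-\frac3{1120}$&0&$-\frac1{40}$&0&$-\frac1{72}$&0&0&$\frac97$\\
$s_{22}s_{21}$&$-\frac{19}{28}$&$-\frac{211}{810}$&$-\frac{99}{10}$&$\frac{823}{162}$&$-\frac{11}6$&0&0&0\\
$s_{20}s_{21}$&$\frac1{28}$&0&$-\frac35$&0&$\frac{11}9$&0&0&0\\
$s_{3m}s_{10}$&$\frac1{70}$&$-\frac{81}{20}$&$-\frac3{20}$&$\frac{11}4$&$\frac{11}{12}$&0&0&0\\
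$s_{21}s_{10}$&$-\frac12$&0&$\frac{16}5$&0&0&0&0&0\\
$\sigma_5$&$-\frac{16979}{17640}$&$\frac{291139}{200475}$&$\frac{19649}{495}$&$\frac{53951}{11340}$&$\frac{344863}{3780}$&$-\frac{4898513}{853125}$&$\frac{19746409}{995085}$&$\frac{1019359}{1365}$\\
$\sigma_3\sigma_4$&$\frac{111173}{5880}$&$\frac{353489}{5613300}$&$\frac{816239}{13860}$&$\frac{36253}{74844}$&$\frac{179257}{13860}$&$-\frac{263356}{1194375}$&$-\frac{418028}{107163}$&$-\frac{8555944}{9555}$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Comparison with known results}

At relative 1.5PN order, Eq.~(\ref{eq:main}) reproduces the published
$(4,4)$, $(4,3)$, $(4,1)$, $(5,5)$, $(5,3)$ and $(5,1)$
modes~\cite{BFIS,Henry}. For example, the $(4,4)$ sum has one term, with
$F_0=4^5\cdot\frac{37}{96}$. It gives $Q^{\rm w}_{44}=\frac{37}8\nu x^{3/2}$.
Adding the tail gives the known coefficient
$\frac{37}8+\frac{126}5=\frac{1193}{40}$.

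At relative 2.5PN order, the coefficient of $\nu\sigma_3x^{5/2}$ in
$Q^{\rm w}+Q^{\rm n}$ is $-\frac{25}2$, $-\frac{80897}{2430}$ and
$-\frac{17}{10}$ for the $(2,1)$, $(3,3)$ and $(3,1)$ modes. For the $(4,4)$ mode
the coefficient of $\nu x^{5/2}$ is
$-\frac{9304699}{140800}+\frac{2951149}{21120}\nu$. All four agree
with~\cite{Henry}.

Two checks apply at 3.5PN order. First, the $M_{ab}M_{ijab}$ and $M_{abi}M_{abj}$
terms of Eq.~(\ref{eq:W}) agree with the $G/c^7$ terms of $U_{ij}$ in~\cite{FBI},
up to a local redefinition of the quadrupole moment. Second, momentum
conservation requires the formula, formally extended to $\ell=m=1$, to give zero.
In units of $\nu\sigma_3x^{7/2}$, the near zone contributes
$\frac{16}5-\frac{1234}{105}=-\frac{898}{105}$. The wave zone contributes
$\frac{146}{21}+\frac43+\frac4{15}=\frac{898}{105}$. This tests the recoil and
the $j=4$ coupling against each other.

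\section{Conclusions}\label{sec:concl}

Equations~(\ref{eq:main}), (\ref{eq:Qw}) and~(\ref{eq:Qn}) give the half-integer
terms of every oscillatory mode. The 1.5PN and 2.5PN terms are thereby known for
all $\ell$ and $m$. The 3.5PN term is known as soon as the conservative moments of
rank up to $\ell$ are available at 2PN order. The odd-$m$ part of the waveform is
now complete to 4PN order, the order already reached for the $(2,2)$ mode.

The $(2,2)$ mode itself is not improved. The remaining even-$m$ modes need terms
of integer relative order, such as the 3PN mass hexadecapole and current
octupole, which this method does not supply. As in the published modes, the
nonlinear interactions have been counted by their formal order in $1/c$. The
distortion of the oscillatory modes by the secularly growing memory, which
corresponds to a slowly evolving supertranslation~\cite{Cunningham,Spiers}, is
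therefore not included.

\appendix

\section{Quadratic Interactions for Arbitrary $\ell$}\label{app:A}

\subsection{Reduction to two free waves}

The source couples to a smooth vacuum field through
${\rm Re}\int d\tau\sum k_LZ_L$~\cite{Ross}. Here $Z_L=G_L-\frac i2H_L$ is the STF
$(\ell-2)$th covariant derivative of one chiral half of the Weyl tensor, taken in
a parallel frame along a central geodesic. By reciprocity, the amplitude emitted
toward $\bm N$ is the variation of the action under a plane test wave
$e^{-d(t-\bm N\cdot\bm x)}$ with $\bar Z=0$. These moments agree with the
canonical ones through 2PN order, so the tail term is unchanged.

Split each linear retarded field into its symmetric and radiative parts. Apart
from tails, the quadratic terms in $W_L$ are local products or their first time
integrals~\cite{BD92}. Dimensions and parity give them an odd power of $1/c$, so
they change sign when retarded fields are replaced by advanced ones. Only the
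terms with exactly one radiative field therefore survive. Such a term is the
coupling of source 2 to the vacuum metric that is bilinear in the test wave and
the radiative field of source 1. The term with $1\leftrightarrow2$ is added at
the end.

It suffices to take $k_i=\zeta_i^{L_i}e^{d_it}$ with $\bm\zeta_i$ null, since
these span the STF tensors. Let $A_i,B_i$ be the components of the spinor of
$\bm\zeta_i$ in the dyad of $\bm N$, so that
\[
\bar{\bm m}\cdot\bm\zeta_i=A_i^2,\qquad \bm N\cdot\bm\zeta_i=A_iB_i,\qquad
\bm m\cdot\bm\zeta_i=-\tfrac12B_i^2 .
\]
The combination $K=A_1B_2-A_2B_1$ does not depend on $\bm N$, and
$K^2=-2\bm\zeta_1\cdot\bm\zeta_2$. The operators $D=\sum A_i\partial_{B_i}$ and
$\bar D=\sum B_i\partial_{A_i}$ are the spin-changing operators on the sphere. In
terms of $u_i=B_i/A_i$, $D=\partial_{u_1}+\partial_{u_2}$ and
$K=A_1A_2(u_2-u_1)$.

The linear waveform of $k_1$ is
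$Rh/4={\cal H}=d_1^{\ell_1}A_1^{\ell_1+2}B_1^{\ell_1-2}$. Its radiative field is
a superposition of plane waves with amplitude proportional to $d_1{\cal H}$, and
has $Z=0$. For $\bar k_1$, exchange $A$ with $B$ and $Z$ with $\bar Z$.

By the Clebsch--Gordan series, the monomial
$A_1^{2\ell_1}A_2^{2\ell_2}u_1^pu_2^q$ contains the harmonic $(k_1,k_2)_j$ with
coefficient $c_j(p,q)$. Equation~(\ref{eq:c}) defines this projection for all
$p,q\ge0$. It annihilates multiples of $K^{j+1}$, because $c_j$ has degree $j$.
It commutes with $D$, because
\[
p\,c_j(p-1,q)+q\,c_j(p,q-1)=(p+q-j)\,c_j(p,q).
\]
Under $A\leftrightarrow B$ it changes by $(-1)^j$.

\subsection{The coupling $k_1k_2$}

The radiative field is half-flat, with chirality opposite to that of the test
wave. On it the test wave has the Weyl spinor $o_Ao_Bo_Co_De^{-d{\cal U}}$, where
$o_A$ is covariantly constant and $o^A\nabla_{AA'}{\cal U}=0$. Let $s$ be the
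affine parameter of the complex null geodesic with initial tangent $\bm\zeta_2$.
The amplitude is $d^2A_2^4\,\partial_s^{\ell_2-2}e^{-d{\cal U}}$ at $s=0$.

Write ${\cal U}=t-\bm N\cdot\bm x+\delta{\cal U}$. For a plane background wave,
the eikonal equation gives $\delta{\cal U}$ proportional to
$\langle\bar n\bar N\rangle/\langle nN\rangle$, in terms of the spinors of the
two directions, up to gauge terms that $D^2$ annihilates. This kernel is bounded
and is the Green function of $D^2$. Superposition gives the linearized good-cut
equation~\cite{Newman}, $D^2\delta{\cal U}={\cal H}(t-\bm N\cdot\bm x)$. Its
normalization follows from the quadrupole case, where
$\delta{\cal U}=\frac12\ddot M_{ij}N_iN_j$ at the origin. The gauge-invariant
derivatives ${\cal U}_r=\partial_s^r\delta{\cal U}|_{s=0}$ thus obey
$D^2{\cal U}_r=(-d_1A_2B_2)^r{\cal H}$. With $v_i=d_iu_i$, one solution is
\begin{equation}\label{eq:Ur}
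{\cal U}_r=A_1^{2\ell_1}A_2^{2r}\int_0^{v_1}dv\,(v_1-v)\,v^{\ell_1-2}
(v_1-v-d_1u_2)^r .
\end{equation}

The true solution differs from~(\ref{eq:Ur}) by $(u_1-u_2)^{\ell_1+r-1}$ times a
linear form in $u_1,u_2$. It is polynomial in $A_i,B_i$, so its degree in $u_1$
is at most $2\ell_1$. Since $\nabla{\cal U}\propto o$ and
$\nabla\nabla{\cal U}\propto oo$, its degree in $u_2$ is at most $r$ for $r=0,1$,
and at most $2r-2$ for $r\ge2$. There are three cases.
\begin{itemize}
\item For $r\le\ell_1$, these bounds force the difference to vanish.
\item For $r\ge\ell_1+2$, the difference is a multiple of $K^{2\ell_1+1}$ and
does not contribute.
\item For $r=\ell_1+1$, it contributes only to $j=2\ell_1$. For $j\le5$ this
means $\ell_1=2$, where the bounds fix it to be
\end{itemize}
\begin{equation}\label{eq:extra}
-\tfrac15d_1^5A_1^4A_2^6\,u_1(u_1-u_2)^4 .
\end{equation}
This term is treated in Appendix~\ref{app:B}. The rest of the amplitude is
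\[
-d^3A_2^4\sum_r\binom{\ell_2-2}r(dA_2B_2)^{\ell_2-2-r}{\cal U}_r
=-d^3I^{\ell_1-2,\ell_2-2},
\]
where
\begin{equation}\label{eq:I}
I^{\alpha,\beta}=A_1^{2\ell_1}A_2^{2\ell_2}\int_0^{v_1}dv\,(v_1-v)\,v^\alpha
(v_1+v_2-v)^\beta .
\end{equation}

\subsection{The coupling $k_1\bar k_2$}

Now the test wave is the background and the radiative field propagates on it.
Exchanging the roles of the two waves, and integrating by parts over the
directions of the radiative field, gives
\begin{gather}\label{eq:ii}
-d^{-1}\sum_r\binom{\ell_2-2}r(dA_2B_2)^r\,\bar D^{-2}{\cal F}_r,\\
{\cal F}_r=d_1^{\ell_1+4}A_1^{\ell_1+2}B_1^{\ell_1-2}B_2^4
(-d_1A_2B_2)^{\ell_2-2-r}.\nonumber
\end{gather}
It must be checked that $\bar D^{-2}$ can be taken to be the integral from
$A_1/B_1=0$, as in Eq.~(\ref{eq:Ur}).

For $r\ge2$, the eikonal is divisible by $B_2^2$, so $\bar D^{-2}{\cal F}_r$ is a
solution whose product with $B_2^2$ is polynomial. Put $\ell'=\ell_2-r\ge2$. The
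difference from the integral is a multiple of $K^{\ell_1+\ell'+1}$. It vanishes
by the degree bound if $\ell'\le\ell_1-2$. Otherwise the exponent exceeds either
$2\ell_1$ or 5, and there is no contribution.

For $r=0,1$, resolve the test wave into harmonics $\ell\ge2$. Its eikonal has
${\cal U}_0$ in the same harmonic, and
${\cal U}_1=-A_2B_2\dot{\cal U}_0+2B_2^2\bar D^{-1}\dot{\cal U}_0$. All inverses
then act on harmonics $\ell\ge2$. There they are unique and commute with the
projection, so the integral may again be used.

Equation~(\ref{eq:ii}) therefore sums to $-d^{-1}\bar I^{\ell_1+2,\ell_2-2}$,
where the bar denotes $A\leftrightarrow B$.

\subsection{The couplings $\bar k_1k_2$ and $\bar k_1\bar k_2$}

Here both waves have $\bar Z=0$. Their nonlinear superposition is half-flat, so
$\bar k_1\bar k_2$ does not contribute. For $\bar k_1k_2$, use Pleba\'nski's
second potential $\Theta$~\cite{Plebanski}, with the primed spinor of
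$\bm\zeta_2$ as the reference spinor. The null geodesic then lies in a flat
coordinate plane, and $Z_{L_2}\zeta_2^{L_2}\propto\partial_s^{\ell_2+2}\Theta$.

The linearized equation for $\Theta$ is the scalar wave equation. For two plane
waves, the bilinear part of $\Theta$ is consequently the eikonal correction of
either wave in the field of the other. The amplitude is
\[
-d^{-1}B_2^{-4}\sum_{r=0}^{\ell_2+2}\binom{\ell_2+2}r
(dA_2B_2)^{\ell_2+2-r}\,\bar{\cal U}_r .
\]
The change of the worldline and of $\bm\zeta_2$ due to the radiative field makes
the terms $r=0,1$ gauge invariant. The change due to the test wave does the same
for the last two terms. Those two are the $r=0,1$ terms of the test-wave eikonal,
and are handled as in the preceding subsection. The sum is
$-d^{-1}\bar I^{\ell_1-2,\ell_2+2}$, apart from the term~(\ref{eq:extra}).

Finally, adding $1\leftrightarrow2$ extends each integral to $0\le v\le v_1+v_2$,
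with the kernel $|v_1-v|$. The beta integral gives
\[
\int_0^{v_1+v_2}dv\,|v_1-v|\,v^\alpha(v_1+v_2-v)^\beta
=\alpha!\,\beta!\sum_{p+q=\alpha+\beta+2}\frac{|p-\alpha-1|}{p!\,q!}\,v_1^pv_2^q .
\]
Projecting with $c_j$ yields Eq.~(\ref{eq:W}).

\section{Definition of the Moments at 3.5PN Order}\label{app:B}

By Eq.~(\ref{eq:tidal}), the radiative field has
$\bar Z_{ab}=-\frac45k^{(5)}_{ab}$. The two terms~(\ref{eq:extra}) omitted above
are therefore equivalent to the replacement
\begin{equation}\label{eq:shift}
k_L\to k_L-\Big[\binom\ell3\bar Z_{ab}+\binom{\ell+4}3Z_{ab}\Big]k_{abL}.
\end{equation}
This is absorbed by a redefinition of the tidal moments. Such a redefinition has
no time derivatives, so it can be determined from stationary fields.

Let ${\cal E}=e^{-2{\cal W}}$ be the Ernst potential of a stationary vacuum
field~\cite{Exact}, and let $f={\rm Re}\,{\cal E}$. The Ernst equation shows that
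${\cal W}$ is harmonic through second order. At first order
${\cal W}=w-\frac i2\chi$, where $w$ and $\chi$ are the electric and magnetic
tidal potentials.

The null geodesic is the line $\bm x=\varrho\bm\zeta$, with $ds=d\varrho/f$. The
chiral Weyl tensor, contracted twice with the Killing vector and twice with the
tangent, is $-f^2(\frac12{\cal E}''+{\cal E}'^2/4f)$. Passing from the Killing
vector to the parallel spinor frame supplies a factor $1+2\bar{\cal W}$. As a
function of $s$, the tidal field is then
\[
Z(s)={\cal W}''-4{\cal W}{\cal W}''-3{\cal W}'^2
-{\cal W}'''\int_0^s({\cal W}+\bar{\cal W}) .
\]
Take $\ell$ derivatives at $s=0$ and use
$4\binom\ell2+4+6\ell+\binom\ell3=\binom{\ell+4}3$. With
${\cal W}_\ell=\partial_s^\ell{\cal W}$, the terms containing the quadrupole are
\[
Z_{\ell+2}={\cal W}_{\ell+2}-\Big[\binom\ell3\bar{\cal W}_2
+\binom{\ell+4}3{\cal W}_2\Big]{\cal W}_\ell+\cdots .
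\]
The moments conjugate to ${\cal W}_L$ are thus exactly the shifted
moments~(\ref{eq:shift}). Equation~(\ref{eq:W}) holds without any extra term for
these moments, and they are the ones computed next.

\section{Response of the Binary}\label{app:C}

\subsection{The orbit}

In the freely falling frame, the external field adds to the 1PN Lagrangian the
term~\cite{DSX,B97}
\begin{equation}\label{eq:L}
\sum_AX_A\big[w(1+\tfrac32v^2-U)-\tfrac12w^2-4w_iv_i\big],
\end{equation}
where $U$ is the potential of the companion. The radiative field has
\begin{align*}
w&=\tfrac12\big(G_{ab}+\tfrac1{14}|\bm x|^2\ddot G_{ab}\big)x^ax^b
+\tfrac16G_{abc}x^ax^bx^c,\\
w_i&=-\tfrac5{42}\hat x^{iab}\dot G_{ab}+\tfrac1{12}\epsilon_{iab}x^aH_{bc}x^c .
\end{align*}
By Eq.~(\ref{eq:tidal}), $G_{ab}=-g(n_a\lambda_b+\lambda_an_b)$ with
$gr^2=\frac13\xi x$ at leading order. Hence $w$ vanishes at both bodies.

The radiative field is odd under time reversal combined with a reflection. At
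first order it can therefore produce only the inspiral, a shift of the phase, and
a common displacement $\bm Y=\Delta\,r\bm\lambda$. The relation between $r$ and
$\omega$ is unchanged.

The 1PN momentum of the bodies is $\dot{\bm Y}-\nu\sigma_3\dot r\bm n/2r$. Its
rate of change is $(-\Delta x^2+\frac{32}5\nu^2\sigma_3x^{11/2})\bm\lambda$. The
force follows by translating~(\ref{eq:L}). In units of
$\nu^2\sigma_3x^{11/2}\bm\lambda$ it is
\[
\frac{32}5\Big(-\frac3{14}+\frac43-\frac47\Big)
-\frac1{189}\Big(\frac{3^8}4+\frac3{20}\Big)-\frac8{45}=-\frac{562}{105}.
\]
The first group comes from $G_{ab}$, through $\nabla w\,(1+\frac32v^2-U)$,
$-4v_j\nabla w_j$ and $4\,dw_i/dt$ respectively. The second comes from $G_{abc}$,
using $\hat n^{abc}\hat n'^{abc}=\frac14\cos3\vartheta+\frac3{20}\cos\vartheta$
for unit vectors at angle $\vartheta$. The last comes from $H_{ab}$. Equating the
two expressions gives Eq.~(\ref{eq:Delta}).

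In the Newtonian moments, the displacement acts as
$\Delta\,\partial_\phi\to-im\Delta$ with one power fewer of the mass fraction.
This is the third term of Eq.~(\ref{eq:Qn}). The first term follows by applying
\[
d^\ell({\cal A}e^{-im\phi})=(-im\omega)^\ell e^{-im\phi}
\Big\{{\cal A}+\frac{i\ell}{m\omega}\Big[\dot{\cal A}
+\frac{\ell-1}2\,\xi\omega{\cal A}\Big]\Big\}
\]
to ${\cal A}=x^{e/2-\ell}s_{\ell m}$, with $\dot x=\frac23\xi\omega x$.

\subsection{The 1PN moments}

For a body at $\bm y$, let $u=\bm y\cdot\bm\zeta$ and
$J=\bm\zeta\cdot(\bm y\times\bm v)$. Consider the harmonic-gauge 1PN
moments~\cite{LRR} before the accelerations are replaced. Their terms containing
time derivatives are, per unit mass,
\begin{align*}
M_L\zeta^L:&\quad\frac{d^2(y^2u^\ell)}{2(2\ell+3)}
-\frac{4\,d\big[(2\ell+1)(\bm y\cdot\bm v)u^\ell-y^2\,du^\ell\big]}
{(\ell+1)(2\ell+3)},\\
S_L\zeta^L:&\quad\frac{d^2(y^2Ju^{\ell-1})}{2(2\ell+3)}
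-\frac{d\big\{J\big[(2\ell+1)(\bm y\cdot\bm v)u^{\ell-1}
-y^2\,du^{\ell-1}\big]\big\}}{(\ell+2)(2\ell+3)}.
\end{align*}
The remaining terms have no part linear in $\dot r$. In the mass moment they are
the Newtonian term times $v^2$, $1/r$ or $w$. In the current moment the potential
terms contain one velocity, which by parity must occur in $J$.

Insert $\dot r/r=-\frac23\xi\omega$ and $\dot\omega=\xi\omega^2$. In the
normalization of $s_{\ell m}$, the time-odd parts are
$im\xi x\,\sigma_{\ell+e+2}/(2\ell+3)$ times
\[
\frac{4\ell+5}6-\frac4{3(\ell+1)}\quad(e=0),\qquad
\frac{4\ell+3}6-\frac4{3(\ell+2)}\quad(e=1).
\]
These give $\gamma^0_\ell$ and the first term of $\gamma^1_\ell$.

\subsection{The coupling bilinear in the two waves}

For mass moments this coupling is $-\frac12w^2$, whose contribution vanishes on
the orbit. For current moments, put $u=\bm x\cdot\bm\zeta$ and
$\bm c=\bm\zeta\times\bm x$. The harmonic-gauge test field that couples as
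$\eta(t)S_L\zeta^L$ has
\begin{gather*}
g_{0i}=C_i=\eta u^{\ell-1}c_i,\qquad \chi=\frac{\ell+1}\ell\,\eta u^\ell,\\
h_{ij}=\frac{2\dot\eta}{(\ell+2)(2\ell+3)}\,c_{(i}
\big[(2\ell+1)x_{j)}u^{\ell-1}-(\ell-1)|\bm x|^2\zeta_{j)}u^{\ell-2}\big].
\end{gather*}
Only the test-particle Lagrangian is needed at this order. Its bilinear part per
unit mass is
$\Psi+(\bm{\mathcal K}-w\bm C)\cdot\bm v+\frac12\chi\chi_{\rm rad}$, where
$\chi_{\rm rad}=\frac12H_{ab}x^ax^b$. The vacuum equations for the 2PN
potentials $\hat X$ and $\hat R_i$~\cite{BFP} give
\begin{gather*}
\nabla^2\Psi=h_{ij}G_{ij}-2\bm C\cdot\nabla\dot w
-\tfrac43\nabla\chi\cdot(\bm x\times\nabla\dot w),\\
\nabla\cdot\bm{\mathcal K}=0,\qquad
\nabla\times\bm{\mathcal K}=2(w\nabla\chi-\chi\nabla w).
\end{gather*}
The homogeneous parts of $\nabla\times\bm{\mathcal K}$ and of the magnetic term
have been fixed by the Ernst potential of Appendix~\ref{app:B}. No freedom
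remains, since a harmonic polynomial of degree $\ell+3$ cannot be built from
tensors of ranks 2 and $\ell$.

Let $P[G]=u^{\ell-1}c_aG_{ab}x^b$, and let $\hat P$ be its harmonic part. Then
\begin{align*}
\Psi&=\frac{2(2\ell+1)\,\dot\eta}{(\ell+2)(2\ell+3)}\nabla^{-2}\hat P[G]
-\frac23(2\ell+5)\,\eta\,\nabla^{-2}P[\dot G],\\
(\ell+3)\,\bm{\mathcal K}&=(\nabla\times\bm{\mathcal K})\times\bm x
-4(\ell+1)\,\eta\,\nabla\nabla^{-2}P[G],
\end{align*}
where
\[
\nabla^{-2}P=\frac{|\bm x|^2P}{2(2\ell+5)}
-\frac{(\ell-1)|\bm x|^4u^{\ell-2}c_aG_{ab}\zeta^b}{4(2\ell+3)(2\ell+5)} .
\]
On the orbit, $w$, $\chi_{\rm rad}$ and
$[(\nabla\times\bm{\mathcal K})\times\bm x]\cdot\bm v$ vanish. For the $m$th
harmonic, in units of $g\,y^4\zeta_zu^{\ell-1}/[4(2\ell+3)(2\ell+5)]$,
\[
\nabla^{-2}P[G]=-(3\ell+7),\qquad \nabla^{-2}P[\dot G]=-2im\omega,\qquad
\nabla^{-2}\hat P[G]=-\frac{2(\ell+2)(2\ell+3)}{2\ell+1}.
\]
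Integrate $\dot\eta$ by parts and vary with respect to $\eta$. The two terms of
$\Psi$ and the term $\bm{\mathcal K}\cdot\bm v$ add to $s_{\ell m}$
\[
\frac{im\,gr^2\sigma_{\ell+3}}{(2\ell+3)(2\ell+5)}
\Big[-1+\frac{2\ell+5}3-3(\ell+1)\Big]
=-\frac{7(\ell+1)\,im\,\xi x\,\sigma_{\ell+3}}{9(2\ell+3)(2\ell+5)} .
\]
This is the second term of $\gamma^1_\ell$, and completes Eq.~(\ref{eq:Qn}).

\end{document}
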